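# Tangential event chains for hard-disk dipoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many events local Monte Carlo algorithms need to decorrelate the polarization of $N$ tethered hard-disk dipoles with tether ratio $\eta$. We prove that the Metropolis algorithm and the straight, reflective, forward, and Newtonian variants of event-chain Monte Carlo (ECMC) all need at least of order $N/(\eta-1)$ events. We construct a tangential ECMC algorithm that also moves one disk at a time along straight lines, and prove that it needs only of order $N/\sqrt{\eta-1}$ events. Its speedup over all these algorithms thus diverges for stiff dipoles. This scaling is optimal among straight-line single-disk algorithms that treat the two disks of a dipole alike. The bounds are uniform in the system size and hold at every density below close packing.

## I. Introduction

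A Markov-chain Monte Carlo (MCMC) algorithm is useful to the extent that it produces decorrelated samples in few operations. Local reversible algorithms, of which the Metropolis algorithm [1] is the prototype, explore sample space by diffusion. Lifted Markov chains [2,3] carry auxiliary variables that let them persist in a direction, and they can be much faster. Event-chain Monte Carlo (ECMC) [4] applies this idea to particle systems. One active particle flies until an event occurs, and an update rule then selects the next active particle and its velocity. The straight and reflective [4], forward [5], and Newtonian [6] variants differ in this rule.

Höllmer, Maggs, and Krauth [7] compared these algorithms for tethered hard-disk dipoles, a planar stand-in for flexible water molecules. At tether ratio $\eta=1.1$, they measured polarization correlation times linear in the number $N$ of dipoles. Newtonian ECMC was the fastest variant, with a speedup of up to about 60 over the Metropolis algorithm, and they later applied it to water [8]. For a single dipole, Qin, Höllmer, and Krauth [9] studied the gain from sweeping through directions of motion. For rigid hard dimers, Guyon, Guillin, and Michel [10] introduced rotational flows and measured speedups of up to about 3 over a hybrid of ECMC and Metropolis moves.

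These comparisons are numerical. On the rigorous side, ECMC for hard spheres is known to be ergodic under a density condition [11], and flow Poincaré inequalities give convergence rates for several lifted processes [12]. For Gaussian distributions with two scales $1$ and $\epsilon$, the bouncy particle and zig-zag samplers cost of order $\epsilon^{-1}$ and, generically, $\epsilon^{-2}$ events [13]. We know of no earlier upper bound on the correlation time of dense hard dipoles that is uniform in the system size.

In this paper, we prove the following bounds for the correlation time $\tau_{\rm int}$ of Ref. [7], for all $1<\eta\le1.1$, all large $N$, and any density below close packing.

| Algorithm | $\tau_{\rm int}$, in events |
|---|---|
| Metropolis, optimally tuned | $\asymp N/(\eta-1)$ |
| Straight, reflective, forward, Newtonian ECMC | $\gtrsim N/(\eta-1)$ |
| Any label-symmetric straight-line single-disk algorithm | $\gtrsim N/\sqrt{\eta-1}$ |
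| **Tangential ECMC** | $\asymp N/\sqrt{\eta-1}$ |
| Its variant with circular arcs | $\asymp N$ |

The four known ECMC variants thus gain at most a bounded factor over the Metropolis algorithm as $\eta\to1$. The obstruction is that their velocity is independent of the configuration in the steady state. Tangential ECMC gives up this independence, and it gains an unbounded factor over all of them. The constants in our upper bounds are very large, so we do not claim to rank the algorithms at the particular parameters of Ref. [7].

The paper proceeds as follows. In Section II, we define the model and the correlation time and derive two static estimates. In Section III, we bound the progress per event of the known algorithms and introduce tangential ECMC. In Section IV, we prove the bounds on the correlation times. In Section V, we discuss their scope.

## II. Hard-disk dipole model

We measure lengths in units of the disk diameter. Dipole $j$ has the state $z_j=(c_j,p_j)$, and its two disks sit at $c_j\pm p_j/2$ in a periodic square box of side $L>4\eta$. The vector $p_j$ lies in the ring $1\le|p_j|\le\eta$. Throughout,

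$$1<\eta\le1.1,\qquad h=\sqrt{\eta^2-1}\asymp\sqrt{\eta-1}.$$

The longest straight segment inside the ring has length $2h$.

The density is $D=\pi N/(2L^2)$. We fix $D_0$ below the close-packing density $\pi/\sqrt{12}$ and consider all $D\le D_0$. Constants may depend on $D_0$ and on explicitly named parameters, but never on $N$, $D$, or $\eta$.

Let $\mu$ be the uniform probability distribution on the ring. In polar coordinates, $\mu(dp)=\nu(d\rho)\,d\theta/2\pi$ with $\nu(d\rho)=2\rho\,d\rho/h^2$. The reference measure for one dipole is $m(dz)=d^2c\,\mu(dp)$. A configuration $x$ is *legal* if no two disks overlap, and $Z_k$ is the $m^{\otimes k}$-measure of the legal configurations of $k$ dipoles. The Boltzmann distribution $\pi$ has the constant density $1/Z_N$ on legal configurations. We write $\langle\cdot\rangle$ for stationary averages and $\|g\|^2=\langle g^2\rangle$.

The distance $|z-z'|$ between two states of a dipole is the larger of the two disk displacements. Under each of $\nu$, $\mu$, and $m$, a ball of given radius centered in the support has a measure bounded below uniformly in $\eta$. The *gap* between two dipoles is the smallest distance between a disk center of one and a disk center of the other, minus 1. The *clearance* of a dipole is its smallest gap.

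### A. Polarization and correlation time

The flip $F_i$ exchanges the two disks of dipole $i$, so that $p_i\to-p_i$. It preserves $\pi$. The polarization $P=\sum_ip_i$ therefore has mean zero, and $\langle|P|^2\rangle=\sum_i\langle|p_i|^2\rangle\ge N$. Its stationary autocorrelation function is

$$C(t)=\frac{\langle P(0)\cdot P(t)\rangle}{\langle|P|^2\rangle}.$$

An event is a Metropolis trial or the end of a flight, resamplings included. The time unit is such that there is, on average, one event per unit time. If an algorithm is observed in discrete steps, each step lasts its mean number of events, and $C$ is interpolated linearly.

The correlation times of Ref. [7] were computed with the `emcee` package, which cuts off the integral of $C$ with Sokal's self-consistent window [14]. We adopt this definition, with the default window factor 5:

$$\tau(W)=2\int_0^WC(t)\,dt,\qquad W_*=\min\{W>0:W\ge5\tau(W)\},\qquad\tau_{\rm int}=\tau(W_*)=\frac{W_*}5 .$$

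Another fixed factor would change only the constants below. We use two consequences:

$$1-C(t)\le\gamma t\ \text{ for all }t\quad\Longrightarrow\quad\tau_{\rm int}\ge\frac9{25\gamma},\tag{1}$$

$$|C(t)|\le\tfrac1{40}\ \text{ for all }t\ge T\quad\Longrightarrow\quad\tau_{\rm int}\le3T.\tag{2}$$

They follow from $\tau(W)\ge2W-\gamma W^2$ and from $\tau(W)\le2T+W/20$, respectively.

### B. Two static estimates

The first estimate shows that dilating the dipole centers pulls all disks apart, although dipoles are not convex.

**Lemma 1.** *Consider two non-overlapping dipoles in the plane with centers $c,c'$. Let $d$ be the vector from a disk of the second to a disk of the first. Then $d\cdot(c-c')\ge0.39|d|^2$. Consequently,*

$$|c-c'|\ge0.39,\qquad d\cdot(c-c')\ge\tfrac16|d|\,|c-c'|.\tag{3}$$

*Proof.* Let the two disks be at $c+e$ and $c'+e'$, with $|e|,|e'|\le\eta/2$. Neither disk overlaps the partner of the other, so $|d-2e|\ge1$ and $|d+2e'|\ge1$. Squaring shows that $4d\cdot e$ and $-4d\cdot e'$ are both at most $|d|^2+h^2$. Since $c-c'=d-e+e'$, $|d|\ge1$, and $h^2\le0.21$,

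$$d\cdot(c-c')\ge\tfrac12(|d|^2-h^2)\ge0.39|d|^2 .$$

The last inequality of (3) follows from $|c-c'|\le|d|+\eta\le2.1|d|$. ∎

The second estimate is a canonical-ensemble version of Ruelle's bound on correlation functions [15].

**Lemma 2.** *There is a constant $\beta\ge1$ such that, for all sufficiently large $L$, the joint density of any $k$ dipoles with respect to $m^{\otimes k}$ is at most $(\beta/L^2)^k$.*

*Proof.* The joint density is at most $Z_{N-k}/Z_N$. It thus suffices to show $Z_k/Z_{k-1}\ge{\rm const}\cdot L^2$ for $1\le k\le N$. This ratio is the mean $m$-measure of the states in which one more dipole can be added to $k-1$ dipoles in equilibrium.

We have $N/L^2\le n_0=2D_0/\pi<1/\sqrt3$. Choose $n_0<n_1<n_2<1/\sqrt3$. Pairing consecutive disks along the rows of the close-packed triangular lattice gives a crystal with $1/\sqrt3$ dipoles per unit area. Dilate its centers until this number is $n_2$. By Lemma 1, all gaps then exceed a positive constant. Small balls around these states, which we call slots, have measure at least a constant $m_0\in(0,1]$, and dipoles in different slots never overlap.

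In a square $Q$ of side $S$, keep the slots whose centers all lie at least 3 inside $Q$. A dipole in such a slot cannot overlap a dipole centered outside $Q$. There are $n_2S^2-O(S)$ such slots, which is at least $n_1S^2+1$ if $S$ exceeds a constant $S_0\ge1$.

Tile the box with squares of a common side $S\in[S_0,2S_0]$. In every configuration, a fraction at least $1-n_0/n_1$ of the squares contain at most $n_1S^2$ centers. For a given square, condition on the set of dipoles centered in it and on the states of all others. Suppose that this set has $j\le n_1S^2$ elements. Their conditional distribution is $m^{\otimes j}$, restricted to legal states and divided by a normalization of at most $S^{2j}$. With probability at least $(m_0/S^2)^j$, they occupy the first $j$ slots and leave a further slot empty. Summing over the squares gives

$$\frac{Z_k}{Z_{k-1}}\ge\Big(1-\frac{n_0}{n_1}\Big)\frac{L^2}{S^2}\,m_0\Big(\frac{m_0}{S^2}\Big)^{n_1S^2}\ge{\rm const}\cdot L^2 .\qquad∎$$

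## III. Local MCMC algorithms

All algorithms in this section move one disk at a time. For a disk $a$, we write $q=q_a$ for its position relative to its partner, so that $q=\pm p_j$. All the algorithms are *label-symmetric*: the law of the stationary trajectory is unchanged if one flip $F_i$ is applied at all times. We write $\bar s$ for the mean path length per event.

### A. Metropolis algorithm

The Metropolis algorithm displaces a random disk uniformly, either in the square $[-\delta,\delta]^2$ or in $[-\delta,\delta]$ along a random coordinate axis. It accepts if the result is legal. For every range $\delta\le L/2$, one trial satisfies

$$\langle|\Delta P|^2\rangle\le2h^2.\tag{4}$$

For the square, the acceptance probability is at most $\pi h^2/(4\delta^2)$, and $|\Delta P|^2\le2\delta^2$. For a move along an axis, the ring confines the corresponding coordinate of $q$ to $\pm[y_1,y_2]$, with $0\le y_1\le y_2$ and $y_2^2-y_1^2\le h^2$. The acceptance probability is then at most $(y_2-y_1)/\delta$, and $|\Delta P|^2\le2y_2\delta$. The product is at most $2h^2$ in both cases.

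### B. Factorized ECMC

We call a straight-line ECMC algorithm *factorized* if, in its stationary state, the active disk and its velocity $v$ are independent of the configuration. Straight, reflective, forward, and Newtonian ECMC are factorized for all their intrinsic parameters [7]. Periodic resamplings are made stationary by a random phase of their clock. Every factorized algorithm satisfies

$$\bar s\le2h^2.\tag{5}$$

To see this, note that $|q|^2$ changes at the rate $2q\cdot v$. Along one flight it is a convex function with values in $[1,\eta^2]$, so its total variation is at most $2h^2$. With one event per unit time, this gives $\langle|q\cdot v|\rangle\le h^2$.

On the other hand, $\pi$ is invariant under a quarter turn of the box, which maps $q$ to $q^\perp$. By independence,

$$\langle|q\cdot v|\rangle=\tfrac12\big\langle|q\cdot v|+|q^\perp\cdot v|\big\rangle\ge\tfrac12\langle|v|\rangle=\tfrac12\bar s ,$$

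which proves (5). A factorized algorithm thus moves a distance of order $h^2$ per event, although the ring contains segments of length $2h$.

### C. Tangential ECMC

The long segments are those that miss the inner circle of the ring. Such whispering-gallery trajectories appear in Ref. [7] as a failure of irreducibility. We show that a suitable mixture of them covers the ring exactly uniformly. This gives up the product form of the lifted distribution, which Ref. [10] already noted to be stronger than necessary.

For an active disk $a$, draw a uniform angle $\psi$ and set

$$(u,w)=\sqrt{|q|^2-1}\,(\sin\psi,\cos\psi),\qquad\lambda={\rm sgn}(u)\sqrt{1+u^2},\qquad v=\frac{w\,q+\lambda\,q^\perp}{|q|^2}.\tag{6}$$

Then $|v|=1$, $w=q\cdot v$, and $\lambda=q\times v$. Since $|\lambda|\ge1$, the line of flight misses the partner. We call this velocity distribution $\Lambda_a$. It is symmetric under $v\to-v$.

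A *radial trial* for a disk draws $\rho'$ from $\nu$. It moves the disk radially to $|q|=\rho'$ if the whole segment is free of overlaps. One step of tangential ECMC consists of the following three parts.

1. Choose the active disk $a$ uniformly and perform a radial trial for it.
2. Draw $v$ from $\Lambda_a$ and a chain length $s$ uniformly from $[0,1]$. Move along straight lines for a total length $s$, with two update rules:
   - *Tether event.* When $|q|=\eta$, reflect $v$ specularly off the outer circle. The same disk stays active.
   - *Collision.* When $a$ hits a disk $a'$, let $e$ be the unit vector from $a$ to $a'$. Draw $v'$ from $\Lambda_{a'}$, reversing it if necessary so that $v'\cdot e>0$. With probability $\min\{1,(v'\cdot e)/(v\cdot e)\}$, disk $a'$ becomes active with velocity $v'$. Otherwise $a$ continues with velocity $-v$.
3. Perform a radial trial for the disk that is active at the end.

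Each event costs $O(1)$ operations with cell lists. The motion within a chain is non-reversible, but a complete step is reversible.

**Lemma 3.** *The transition kernel $K$ of one step satisfies detailed balance with respect to $\pi$. For large $L$, the mean number of events per step is at most ${\rm const}/h$.*

*Proof.* Let $\hat\pi$ be the lifted distribution in which $x$ follows $\pi$, $a$ is uniform, and $v$ follows $\Lambda_a$. We verify the flux conditions for piecewise deterministic samplers [10,11].

*Flights.* Let $\theta$ be the polar angle of $q$. Since $|q|^2=1+u^2+w^2$, we have

$$d^2q\,d\psi=d\theta\,du\,dw,\qquad u^2+w^2\le h^2 .$$

Along a flight, $\lambda$ is conserved, so that

$$\dot u=0,\qquad\dot w=1,\qquad\dot\theta=\frac{\lambda}{1+u^2+w^2}.\tag{7}$$

This vector field is divergence-free, and flights preserve $\hat\pi$ away from events.

*Tether events.* The reflection maps $(\theta,u,w)$ to $(\theta,u,-w)$. It preserves the flux $d\theta\,du$, and it is symmetric under time reversal.

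*Collisions.* At a given contact, the flux into the state $(a,v)$ is proportional to $(v\cdot e)\Lambda_a(dv)$. The flux of the transfer $(a,v)\to(a',v')$ is therefore proportional to

$$2\min\{v\cdot e,\,v'\cdot e\}\,\Lambda_a(dv)\,\Lambda_{a'}(dv').$$

This equals the flux of the time-reversed transfer $(a',-v')\to(a,-v)$. The remaining transition $(a,v)\to(a,-v)$ is its own time reverse. The outgoing flux is thus the time reverse of the incoming flux, as $\hat\pi$ requires.

*Event rate.* For a single dipole, the tether flux per unit length is $2h/(\pi h^2)$. By Lemma 2, it is at most $2\beta/(\pi h)$ in the interacting system. There are fewer than $2N$ possible targets for a collision. Each has a contact circle of length $2\pi$ and a relative-position density of at most $\beta^2/L^2$. The collision flux is thus at most $4\pi\beta^2N/L^2\le4\pi\beta^2$. Adding the two radial trials and the end of the chain gives the bound on the number of events.

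*Reversibility.* Simultaneous and grazing events carry no flux. The flux measure is finite and invariant for the sequence of events, so Poincaré recurrence excludes an accumulation of events almost surely. Part 2 therefore defines a Markov semigroup $S_s$ that preserves $\hat\pi$. Its adjoint is $\Theta S_s\Theta$, where $\Theta$ reverses $v$.

Let $E_v$ and $E_a$ denote the averages over the velocity and over the active disk. As $\Lambda_a$ is symmetric, $E_vS_sE_v$ is self-adjoint. The radial trial $T$ is self-adjoint because it proposes from $\nu$ and its acceptance condition is symmetric. Hence $K=E_aT\big(\int_0^1E_vS_sE_v\,ds\big)TE_a$ is self-adjoint. ∎

For a single dipole, the mean free path between tether events is $\pi h/2$, a fraction $\pi/4$ of the largest possible value. With isotropic velocities it is $\pi(\eta-1)/2$. The ratio is $\sqrt{(\eta+1)/(\eta-1)}$, which is about 4.6 at $\eta=1.1$.

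### D. Arcuate ECMC

Curved flights were introduced into ECMC in Refs. [10,16]. To cover this option, let the active disk move on the circle around its partner, with $\Lambda_a$ uniform on $\pm q^\perp/|q|$. Everything else is as in Section III C.

These flights preserve $\hat\pi$, and they produce no tether events. Circles that meet no other disk form an invariant set, and on the complement the proof of Lemma 3 applies unchanged. The kernel is reversible, and the mean number of events per step is bounded by a constant.

## IV. Autocorrelations at all densities

We now state and prove the two main results.

**Theorem 1.** *The following bounds hold for every $N$ and every density.*

*(a) Any label-symmetric algorithm that moves one disk at a time along legal straight segments has $\tau_{\rm int}\ge N/(7h)$.*

*(b) Any label-symmetric factorized ECMC algorithm has $\tau_{\rm int}\ge N/(7h^2)$.*

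*(c) The Metropolis algorithm has $\tau_{\rm int}\ge N/(3h^2)$, for both displacement sets and every range $\delta\le L/2$.*

**Theorem 2.** *For every $D_0<\pi/\sqrt{12}$ and $\alpha>0$, there are constants $A$ and $N_0$ such that, for all $N\ge N_0$, $D\le D_0$, and $1<\eta\le1.1$, tangential ECMC satisfies*

$$|C(t)|\le\alpha\qquad\text{for all }t\ge AN/h .$$

*The same holds for $t\ge AN$ with arcuate ECMC, and for $t\ge AN/h^2$ with the Metropolis algorithm with square displacement set and $\delta=1$.*

Taking $\alpha=1/40$ and using (2), we obtain for tangential ECMC

$$\frac N{7h}\le\tau_{\rm int}\le\frac{3AN}h .$$

Its speedup over every algorithm benchmarked in Ref. [7], however that algorithm is tuned, is therefore at least

$$\frac1{21Ah}\asymp(\eta-1)^{-1/2}.$$

### A. Lower bounds

Let $\Delta p_i=p_i(t)-p_i(0)$. Applying $F_i$ to the trajectory reverses $\Delta p_i$ and leaves all other increments unchanged. By label symmetry, the increments of different dipoles are uncorrelated. Moreover, $|\Delta p_i|^2\le2\eta|\Delta p_i|$, and $\sum_i|\Delta p_i|$ is at most the total path length. Therefore

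$$1-C(t)=\frac{\sum_i\langle|\Delta p_i|^2\rangle}{2\langle|P|^2\rangle}\le\frac{\eta\,\bar s\,t}N .\tag{8}$$

Inserting $\bar s\le2h$ into (8) and (1) proves part (a) of Theorem 1. Inserting (5) proves part (b). For arcuate ECMC, $\bar s\le1$, and (8) gives the lower bound of order $N$ in the table.

For a reversible kernel, the spectral theorem and the inequality $1-y^n\le n(1-y)$ on $[-1,1]$ give $1-C(n)\le n[1-C(1)]$. For the Metropolis algorithm, (4) gives $1-C(1)\le h^2/N$. Part (c) now follows from (1). ∎

### B. Flipping a dipole in a dense system

The upper bound requires that nearly every dipole can turn around, even in a crystal. We show that a slowly varying dilation opens a cavity around it. The dilation is switched off at a large distance by treating clusters of nearly touching dipoles as units. This use of clusters is borrowed from Richthammer's deformed translations [17]. Local rearrangements at arbitrary density also underlie Osada's theorem on the self-diffusion of hard spheres [18].

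**Lemma 4.** *For every sufficiently large $\ell$ and $L\ge10\ell$, there are sets of configurations $G_i$, invariant under all flips, with $\pi(G_i^c)\le{\rm const}/\ell$ and the following property. Let $x\in G_i$, and let $J$ be the set of dipoles with centers closer than $2\ell$ to $c_i$. There is a path from $x$ to $F_ix$, of duration 1 and measurable in $x$, along which*

- *only the dipoles of $J$ move, and their disks have speed at most $3\ell$;*
- *their centers stay within $\ell$ of their initial positions;*
- *their clearances are always at least $\zeta=\ell^{-3}$.*

*Proof.* We place the origin at $c_i$.

*The good set.* Let $\xi=1/(12\pi\beta\,{\rm e})$ and $k=\lceil3\ln\ell\rceil$. Two dipoles are *linked* if their gap is less than $\xi$, and *clusters* are the connected components of this relation. Define $G_i$ by two conditions:

(i) There is no sequence of $k$ distinct, consecutively linked dipoles other than $i$ whose first center is within $3\ell$ of the origin.

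(ii) Every dipole of $J$ has clearance at least $\zeta$.

Both conditions are invariant under flips. For $y\le1$, the states whose gap to a given dipole lies in $[0,y)$ have $m$-measure at most $4\pi[(1+y)^2-1]\le12\pi y$. By Lemma 2 and $N\le L^2$, condition (i) fails with probability at most

$$N^k\Big(\frac\beta{L^2}\Big)^{k+1}L^2\cdot9\pi\ell^2\,(12\pi\xi)^{k-1}\le9\pi\beta^2\ell^2\,{\rm e}^{-(k-1)}=O(1/\ell).$$

In the same way, summing over pairs of dipoles, condition (ii) fails with probability $O(\ell^2\zeta)=O(1/\ell)$.

Linked centers are less than 3 apart. A self-avoiding path of $2k$ linked dipoles that starts in $J$ would stay within $2\ell+6k\le3\ell$ of the origin. It would also contain $k$ consecutive dipoles other than $i$, contradicting (i). On $G_i$, the cluster of any $j\in J$ thus lies within $6k$ of $c_j$.

*The dilation.* Consider the vector field

$$V(c)=\varphi(c)\,c,\qquad\varphi(c)=10\,(1+|c|^2)^{-1/24}.$$

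Its Jacobian matrix is

$$\varphi(c)\Big[I-\frac1{12}\,\frac{c\,c^{T}}{1+|c|^2}\Big],$$

and the second term in the bracket has norm at most $1/12$. Let $d$ be a disk separation as in Lemma 1. Integrating the Jacobian along the segment from $c'$ to $c$ and using (3), we find

$$d\cdot[V(c)-V(c')]\ge\Big(\frac16-\frac1{12}\Big)|d|\,|c-c'|\int_0^1\varphi\big(c'+y(c-c')\big)\,dy\ge0.\tag{9}$$

For $|c|\le2\ell$ and large $\ell$, we also have $|V(c)|\le20\ell^{11/12}\le\ell$.

*The cutoff.* Let $\chi(y)$ equal 1 for $y\le\ell$, equal 0 for $y\ge2\ell$, and be linear in between. Let $\chi_j$ be the minimum of $\chi(|c_{j'}|)$ over the cluster of $j$. Then $\chi_j$ is constant on clusters and vanishes outside $J$. For all $j$, it satisfies

$$|\chi_j-\chi(|c_j|)|\le6k/\ell .$$

We translate the dipoles according to

$$c_j(t)=c_j+t\,\chi_jV(c_j),\qquad0\le t\le1 .$$

The moving centers stay within $3\ell$ of the origin, so periodic images play no role.

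Take two disks with initial separation $d$, in different dipoles $j,j'$ of which at least one is in $J$. Label them so that $\chi_j\ge\chi_{j'}$. Their relative velocity is

$$\chi_{j'}[V(c_j)-V(c_{j'})]+(\chi_j-\chi_{j'})V(c_j).$$

Projecting on $d$ and using (9), their distance is at all times at least

$$|d|-(\chi_j-\chi_{j'})\,|V(c_j)| .$$

If $\chi_j=\chi_{j'}$, this is at least $1+\zeta$ by (ii). Otherwise the dipoles belong to different clusters, so that $|d|\ge1+\xi$, and $j\in J$. The distance is then at least

$$|d|-20\,\ell^{-1/12}\big(|d|+\eta+12k\big).$$

For large $\ell$, this expression increases with $|d|$. Since $k=O(\ln\ell)$, its value at $|d|=1+\xi$ exceeds $1+\xi/2\ge1+\zeta$.

*The flip.* Dipole $i$ does not move, since $V(0)=0$. Every other dipole starts at $|c_j|\ge0.39$ by (3) and does not move inward. If $|c_j|\le4$, then $\chi_j=1$ for large $\ell$. As $|V|$ increases with $|c|$ and exceeds 3.8 at $|c|=0.39$, all centers other than $c_i$ end at a distance greater than 4 from the origin.

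Dipole $i$ can now rotate about its center by half a turn, with gaps of at least $4-\eta-1>1$. We then retrace the translations, which leads to $F_ix$. Giving each of the three phases the duration $1/3$ yields the speed bound. ∎

### C. Comparison with pivot moves

We next realize the path of Lemma 4 with small single-disk moves, by a comparison of Dirichlet forms in the manner of Ref. [19]. The constants must remain bounded as the ring becomes thin.

A *pivot* replaces the relative position $q_a$ of one disk by $q'$ and keeps its partner fixed. We write $x^{a,q'}$ for the result, and $x^{j,z'}$ for the result of putting dipole $j$ into the state $z'$. Let ${\rm cl}$ denote the clearance of the dipole concerned. For a function $g\in L^2(\pi)$, define

$$\mathcal P_b(g)=\sum_a\int_{{\rm cl}\ge4b}\pi(dx)\int_{|q'-q_a|\le b}\mu(dq')\,\big[g(x^{a,q'})-g(x)\big]^2,$$

$$\mathcal M_{b'}(g)=\sum_j\int_{{\rm cl}\ge\zeta/2}\pi(dx)\int_{|z'-z_j|\le b'}m(dz')\,\big[g(x^{j,z'})-g(x)\big]^2 .$$

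**Lemma 5.** *Let $0<\zeta\le1$ and $b=\zeta/14$. There are $b'\in(0,b/8]$ and $B_1$, depending only on $\zeta$, such that $\mathcal M_{b'}\le B_1\mathcal P_b$.*

*Proof.* Fix all dipoles but one. Describe that one by the position $y$ of its first disk and by $p$, so that $m=d^2y\,\mu(dp)$. Start from $(y,p_0)$, and let $p_1,\dots,p_5$ each be distributed according to $\mu$ restricted to $|p-p_0|\le b/2$, without normalization. Pivot the second and the first disk alternately, starting with the second, so that the separation vector takes the values $p_1,\dots,p_5$. The final state is

$$\big(y+(p_1+p_3)-(p_2+p_4),\ p_5\big).\tag{10}$$

Each pivot has size at most $b$, and each disk moves by at most $3b$ in total. If the initial clearance is at least $\zeta/2=7b$, it therefore never falls below $4b$.

We claim that the distribution of (10) dominates a constant multiple of $m$ near the initial state. Choose axes with $p_0=(\rho_0,0)$. At fixed radii $\rho_1,\rho_3$, the map $(\theta_1,\theta_3)\mapsto p_1+p_3$ has Jacobian $\rho_1\rho_3\sin(\theta_3-\theta_1)$. This is at most $\eta^2$ in absolute value, and it is nonzero at $(\theta_1,\theta_3)=(-b/8,b/8)$.

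Apply the inverse function theorem with the radii as parameters, uniformly in $\rho_0\in[1,1.1]$. It gives a $b'\le b/8$ with the following property. Whenever $\rho_1$ and $\rho_3$ are within $b'$ of $\rho_0$, the image of the angles within $b/8$ of $(-b/8,b/8)$ covers the disk of radius $b'$ around $(2\rho_0\cos(b/8),0)$. All these vectors satisfy $|p-p_0|\le b/2$.

The $\nu$-measure of the admissible radii is bounded below uniformly in $\eta$. Hence the distribution of $p_1+p_3$ dominates a constant multiple of Lebesgue measure on this disk, and so does that of $p_2+p_4$. Their difference then has a density bounded below on the disk of radius $b'$ around zero. Finally, $|z'-z|\le b'$ implies $|y'-y|\le b'$ and $|p'-p_0|\le2b'\le b/2$. This proves the claim.

Thus $\mathcal M_{b'}(g)$ is at most a constant times the integrated squared change of $g$ over the five pivots. That square is at most 5 times the sum of the five squared increments. In each of these terms, drop all restrictions except that the pivot has size at most $b$ and starts from clearance at least $4b$. For fixed $p_0,\dots,p_5$, the position $y$ is only translated. The state before the pivot and the new separation vector therefore have the measure $m\otimes\mu$. Each of the five terms, summed over dipoles, is at most $\mathcal P_b(g)$. ∎

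**Lemma 6.** *With $G_i$ and $\zeta$ from Lemma 4 and $b'$ from Lemma 5, there is a constant $B_2$, depending only on $\ell$, such that*

$$\sum_i\big\langle\mathbf 1_{G_i}\,(g\circ F_i-g)^2\big\rangle\le B_2\,\mathcal M_{b'}(g).$$

*Proof.* All constants in this proof may depend on $\ell$. By (3), the number of centers in any ball of radius $7\ell$ is bounded, and in particular so is $|J|$.

Choose an integer $M\ge2$ with $3\ell/M\le b'/3$. For $x\in G_i$, let $z_j(t)$ be the path of Lemma 4. For $j\in J$, set $Y_j^0=z_j(0)$ and $Y_j^M=z_j(1)$. For $0<n<M$, draw $Y_j^n$ independently from $m$ conditioned on the ball of radius $b'/3$ around $z_j(n/M)$.

In round $n=1,\dots,M$, the dipoles of $J$ jump one after the other from $Y_j^{n-1}$ to $Y_j^n$. Each jump has size at most $b'$. During round $n$, every dipole of $J$ is within $2b'/3$ of $z_j(n/M)$, so its clearance is at least $\zeta-4b'/3\ge\zeta/2$. The jumps lead from $x$ to $F_ix$, and their number is bounded. By the Cauchy–Schwarz inequality, $[g(F_ix)-g(x)]^2$ is at most a constant times the sum of the expected squared increments.

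Fix $i$, $J$, the round $n$, and the jumping dipole $j$. Let $x'$ be the configuration before this jump and $z'$ its target. Start from $\pi$, restricted to those $x\in G_i$ that have the given set $J$. The induced measure of $(x',z')$ is at most a constant times $\pi(dx')\,m(dz')$, for the following reasons.

- The dipoles outside $J$ are unchanged, and $\pi$ has the same density at $x$ and at $x'$.
- Each random state $Y$ that appears in $(x',z')$ has a bounded conditional density with respect to $m$.
- Every other state of a dipole in $J$ that appears is its initial state or the flip of it, and flips preserve $m$. Since $M\ge2$, no initial state appears twice.
- Each initial state that does not appear is integrated out. Its center lies within $2\ell$ of the corresponding center in $x'$, so this costs a factor of at most $4\pi\ell^2$.

The induced measure is supported on the integration domain of $\mathcal M_{b'}$. It is also supported on configurations in which all centers of $J$ are within $7\ell$ of dipole $j$. For given $x'$ and $j$, only a bounded number of triples $(i,J,n)$ can thus contribute. Summing over them proves the lemma. ∎

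### D. Decay of the autocorrelation function

We now prove Theorem 2, assuming without loss of generality that $\alpha\le1/12$. Let $f$ be one Cartesian component of $P$, and let $f_i$ be the same component of $p_i$. By the quarter-turn symmetry, the two components have equal norms, with $\|f\|^2\ge N/2$. It suffices to bound the normalized autocorrelation function of $f$.

*A weak Poincaré inequality.* We first derive, for the single observable $f$, an inequality of the type introduced in Ref. [20]. Choose $\ell$ so large that $2\eta^2\pi(G_i^c)\le\alpha^2$, and $N_0$ so large that Lemmas 2–6 apply. Split

$$f=\sum_i\mathbf 1_{G_i^c}f_i+\sum_i\mathbf 1_{G_i}f_i .$$

The sets $G_i$ are invariant under all flips, so the terms of the first sum are orthogonal. Its squared norm is at most $\eta^2\sum_i\pi(G_i^c)\le\alpha^2\|f\|^2$. No decay of spatial correlations is needed here.

For the second sum, the flip $F_i$ gives

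$$\langle\mathbf 1_{G_i}f_i\,g\rangle=\tfrac12\big\langle\mathbf 1_{G_i}f_i\,(g-g\circ F_i)\big\rangle .$$

Sum over $i$, and apply the Cauchy–Schwarz inequality, the bound $\eta\sqrt N/2\le\|f\|$, and Lemmas 5 and 6. With $B=B_1B_2$, we obtain for every $g\in L^2(\pi)$

$$|\langle fg\rangle|\le\|f\|\Big(\alpha\|g\|+\sqrt{B\,\mathcal P_b(g)}\Big).\tag{11}$$

*The algorithms contain the pivots.* For a reversible kernel $K$, the Dirichlet form is

$$\mathcal E(g)=\langle g\,(1-K)g\rangle=\tfrac12\int\pi(dx)\,K(x,dx')\,[g(x')-g(x)]^2 .$$

We claim that

$$\mathcal E(g)\ge\frac\kappa N\,\mathcal P_b(g),\tag{12}$$

where $\kappa>0$ depends only on $b$ for tangential and arcuate ECMC, and $\kappa=\pi h^2/16$ for the Metropolis algorithm.

The Metropolis algorithm with $\delta=1$ proposes and accepts each pivot in $\mathcal P_b$ with the measure $d^2q'/(8N)=\pi h^2\mu(dq')/(8N)$. This gives (12).

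For the two event chains, consider a disk $a$ whose dipole has clearance at least $4b$. It is chosen with probability $1/(2N)$. With a probability bounded below in terms of $b$, the first radial trial moves it by at most $b$. A subsequent chain of length less than $3b$ meets no other dipole.

Along this chain, $\theta$ varies monotonically at a rate between $\eta^{-2}$ and 1, by (7) for tangential ECMC and directly for the arcs. Tether events preserve the sense of rotation, and both senses are equally likely. Since the chain length is uniform in $[0,1]$, the final angle has density at least $1/2$ on $|\theta'-\theta|\le2b$. This interval contains the angles of all $q'$ with $|q'-q_a|\le b$.

The last radial trial draws $\rho'$ from $\nu$. If the resulting point satisfies $|q'-q_a|\le b$, both ends of the radial segment lie within $4b$ of the initial position, and the trial is accepted. On these pivots, the kernel thus dominates $({\rm const}/N)\,d\theta'\,\nu(d\rho')$. This is a constant multiple of $\mu(dq')/N$, and (12) follows.

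*The spectral measure.* Set $\Delta=\alpha^2\kappa/(BN)$, and let $g$ be the projection of $f$ onto the part of the spectrum of $K$ in $(1-\Delta,1]$. Then $\langle fg\rangle=\|g\|^2$ and $\mathcal E(g)\le\Delta\|g\|^2$. By (12), $B\,\mathcal P_b(g)\le\alpha^2\|g\|^2$, and (11) yields

$$\|g\|\le2\alpha\|f\| .$$

The normalized spectral measure of $f$ therefore has weight at most $4\alpha^2$ above $1-\Delta$.

Its weight on the negative half-axis is at most $\mathcal E(f)/\|f\|^2$. One step of any of the three algorithms changes $f$ by at most $1+2(\eta-1)\le1.2$, so this weight is at most $2/N$. Altogether,

$$\frac{|\langle f\,K^nf\rangle|}{\|f\|^2}\le4\alpha^2+{\rm e}^{-n\Delta}+\frac2N .$$

The right-hand side is at most $\alpha$ for $N\ge6/\alpha$ and

$$n\ge\frac{B\ln(3/\alpha)}{\alpha^2}\,\frac N\kappa .$$

It remains to convert steps into events. A step costs on average at most ${\rm const}/h$ events for tangential ECMC by Lemma 3, a constant number for arcuate ECMC, and one event for the Metropolis algorithm. This proves Theorem 2. ∎

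## V. Conclusions and outlook

In this paper, we have found the optimal scaling of the polarization correlation time, in both system size and stiffness, for label-symmetric algorithms that move one disk at a time along straight lines. The algorithms benchmarked in Ref. [7] cannot attain it. For the ECMC variants, no change of the update rule helps as long as the lifted distribution factorizes. Tangential ECMC attains the optimum, with a speedup over Newtonian ECMC that grows at least as $(\eta-1)^{-1/2}$. Circular arcs remove the dependence on stiffness altogether. They do, however, leave the straight-line setting in which long-range interactions were treated in Ref. [8].

The linear growth with $N$, observed in Ref. [7] at density $0.70$, is now proved for the optimally tuned Metropolis algorithm and for both new variants. It holds at $\eta=1.1$ and at every density below close packing, regardless of the thermodynamic phase.

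The results have three limitations. First, the constants $A$ and $N_0$ are far too large to be predictive. Whether tangential ECMC already beats Newtonian ECMC for 81 dipoles at $\eta=1.1$ is a question for simulation. Second, we bound the stationary autocorrelation function and its windowed integral. We do not bound the integral to infinite times, which would diverge if a rare set of mutually blocking dipoles retained a net orientation forever. Nor do we claim irreducibility or a worst-case mixing time. Third, the proof uses the flip symmetry of the polarization and says nothing about hexatic or positional order.

A plane that cuts both boundaries of a spherical shell intersects it in a ring with the same value of $h$. This suggests that the velocity distribution (6) has a counterpart for three-dimensional dipoles. Extending it to soft bonds and to the coupled constraints of a water molecule remains open.

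## Additional remarks

All results in this paper are analytical. The numerical findings mentioned in the text are those of the cited works.
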